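\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cK}{\mathcal K}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Isolation of spherical and hyperbolic $4$-orbifolds via volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Huang and Ozuch that compact spherical and hyperbolic $4$-orbifolds are Gromov--Hausdorff isolated among Einstein orbifolds. It has two steps:
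\begin{itemize}
\item every other Einstein orbifold nearby has strictly smaller volume;
\item if such orbifolds accumulate at the given one, then so does a connected family of them.
\end{itemize}
These are incompatible, because volume is constant in a connected family. No obstruction is computed and no approximate Einstein metric is constructed.
\end{abstract}
\maketitle

\section{Introduction}

A metric is \emph{Einstein} if $\Ric(g)=\lambda g$ for a constant $\lambda$. In this article an \emph{orbifold} is a connected Riemannian $4$-orbifold with finitely many singular points. Each of these is modeled on $\R^4/\Gamma$, with $\Gamma$ acting freely on $\mathbb S^3$. We fix a compact orbifold $(M_o,g_o)$ of constant curvature $\kappa=\pm1$, and ask which Einstein orbifolds lie close to it.

\subsection{Background}

Noncollapsed Einstein $4$-manifolds degenerate to orbifolds by forming trees of Ricci-flat ALE bubbles \cite{And,BKN,Ban,CN}. Ozuch described these degenerations by a gluing construction \cite{Oz1,Oz2}. He used real analyticity to show that $M_o$ is not a limit of smooth Einstein manifolds if it has a singularity $\R^4/\mathbb Z_2$ \cite{Oz3}.

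Huang and Ozuch \cite{HO} treat arbitrary trees. They perturb each tree to a metric that is Ricci-flat modulo obstructions, match it with $g_o$ to fourth order, and compare the components of the resulting obstruction.

More recently, a path selection theorem for functions of several neck lengths was proved in \cite{OAI}. It is used there to estimate the Einstein--Hilbert functional on Ricci-flat trees.

\subsection{Main results}

We prove \cite[Theorem 1.1]{HO}.

\begin{theorem}[Isolation]\label{t:main}
There is $\delta_0>0$ such that every Einstein orbifold $(M,g)$ with $\Ric(g)=\pm3g$ and $d_{GH}(M,M_o)<\delta_0$ is isometric to $(M_o,g_o)$.
\end{theorem}

It follows from two independent statements. We write $W$ for the Weyl tensor.

\begin{theorem}[Loss of volume]\label{t:vol}
If an orbifold $(M,g)$ with $\Ric(g)=3\kappa g$ is close enough to $M_o$ and is not isometric to it, then $W_g\not\equiv0$ and $\Vol(M)<\Vol(M_o)$.
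\end{theorem}

\begin{theorem}[Connected families]\label{t:family}
If orbifolds with $\Ric=3\kappa g$ and $W\not\equiv0$ accumulate at $M_o$, then so does a connected differentiable family of such metrics on one compact orbifold.
\end{theorem}

\begin{remark}
Theorem \ref{t:vol} alone gives the uniqueness of $5$-dimensional tangent cones that split a line, proved in \cite{HO}. Indeed, the cross-sections of the tangent cones at a point form a connected set of Einstein orbifolds, and they all have the same volume.
\end{remark}

\subsection{Strategy and organization}

Section \ref{s:prelim} recalls bubble-tree convergence. We use no lemma of \cite{HO}, \cite{Oz2} or \cite{OAI}, and nothing about the deformations or asymptotic coefficients of the bubbles.

\smallskip\noindent\textbf{Volume.}
In Section \ref{s:vol} we cut $M$ along constant mean curvature hypersurfaces around the singular points of $M_o$. Gauss--Bonnet bounds the volume outside, and the Heintze--Karcher comparison \cite{HK} bounds it inside. Bubbles do not appear. The result is a compact analogue of the sign of the renormalized volume found by Biquard and Hein \cite{BH}.

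\smallskip\noindent\textbf{Families.}
Near a smooth metric, Theorem \ref{t:family} would follow from Koiso's analytic description of the moduli space \cite{Koi}. Near an orbifold, the only nonanalytic ingredient is the dependence of each neck on its length. Section \ref{s:select} proves the selection theorem needed for this, and Section \ref{s:iso} applies it.

That theorem is a variant of the one in \cite{OAI}. As there, following Ilyashenko \cite{Ily}, functions are expanded one scale at a time. Two points simplify the argument. First, necks satisfy a Gevrey estimate, so the three circles theorem replaces the calculus of sectors of opening almost $\pi$. Second, we allow values in Banach spaces, so only a single neck ever has to be expanded. We also borrow the elimination method of Denef and van den Dries \cite{DD}, and Lemma \ref{l:adjoin} is a Newton--Puiseux argument in the spirit of \cite{LR}.

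\section{Preliminaries on degenerating Einstein orbifolds}\label{s:prelim}

Let $(M_i,g_i)$ be orbifolds with $\Ric(g_i)=\pm3g_i$ that converge to $M_o$. Let $S$ be the singular set of $M_o$, and $g_E$ the Euclidean metric.

\begin{theorem}[Bubble-tree convergence \cite{And,BKN,Ban,Col,CN,Oz1}]\label{t:tree}
The volumes converge, and the convergence is smooth away from $S$. Along a subsequence, the following also holds.

There are finitely many Einstein orbifolds $(Z_j,g^j)$, indexed by the vertices of a tree. The root $Z_0$ is $M_o$, and the others are Ricci-flat ALE, in each case with some singular points removed. Each edge pairs a puncture $\{0<|x|<1\}$ with an infinite end $\{|x'|>1\}$ modeled on the same $\R^4/\Gamma$. The orbifold $M_i$ is obtained by truncating these ends and identifying $x=\varepsilon x'$, where $\varepsilon\to0$ depends on the edge and on $i$. On $Z_j$, divide $g_i$ by the product of the $\varepsilon^2$ along the path to the root. Then:
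\begin{enumerate}
\item[(a)] $g_i\to g^j$ smoothly on compact subsets of $Z_j$;
\item[(b)] for some $b\in(0,1)$, on each neck $\{\varepsilon<|x|<1\}$,
\[
|x|^k|\partial^k(g_i-g_E)|\le C_k\eta^b,\qquad \eta=\max(|x|,|x'|^{-1}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The references state this for manifolds $M_i$. As in \cite[Section 2]{HO}, we use it for orbifolds, where the proofs are the same. Comparison geometry and elliptic estimates hold on orbifolds, and the generic slices of \cite{CN} miss a finite set. A singular point has volume density at most $\frac12$, so it is treated as a concentration point and never lies in a neck.
\end{remark}

In particular $\Ric(g_i)=3\kappa g_i$ for large $i$.

We next impose a DeTurck gauge. Let $\nabla^0$ be a torsion-free connection on the $Z_j$ that is Euclidean on the ends, and put $V(g)=\tr_g(\nabla^g-\nabla^0)$. On a neck, $V(g)=0$ means that the coordinates are harmonic.

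\begin{lemma}\label{l:gauge}
After changing coordinates and decreasing $b$, we may assume that \textup{(a)} and \textup{(b)} hold up to order $6$, and that all $V(g_i)$ lie in one finite-dimensional space $\Xi$ of smooth, compactly supported vector fields on $\bigsqcup Z_j$.
\end{lemma}

\begin{proof}
Use scale-invariant H\"older norms of high order. The Euclidean Laplacian has a bounded right inverse in every nonintegral weight. Far out on each end, $g^j$ therefore has harmonic coordinates $x+O(|x|\eta^b)$. Adopt them, cutting off the correction in the middle of each neck. Now $\xi_0=V(g^j)$ has compact support.

For $\varphi=\exp^{\nabla^0}X$, the condition $V(\varphi_*g_i)=\xi$ says that the tension field of $\varphi$ is $-\xi\circ\varphi$. This is an elliptic equation for $X$, and on the necks it reads $\Delta_{g_i}(x+X)=0$. Fix $0<b'<b$. Give $X$ the weight $|x|\eta^{b'}$ and the equation the weight $|x|^{-1}\eta^{b'}$. The error at $(X,\xi)=(0,\xi_0)$ tends to zero.

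On each $Z_j$ the linearization in $X$ is Fredholm, because the weights are nonintegral. Choose $\Xi\ni\xi_0$ so that the linearization in $(X,\xi)$ is onto. On $M_i$, split a source at the middles of the necks and solve on each $Z_j$. Cut off each solution at distance $T$ in $\log|x|$ beyond the middle. This gives a right inverse up to an error $O(e^{-2b'T})+o(1)$. For large $T$ we obtain uniformly bounded right inverses, and the implicit function theorem gives solutions $(X_i,\xi_i)\to(0,\xi_0)$.
\end{proof}

\section{Loss of volume near spherical and hyperbolic orbifolds}\label{s:vol}

This section uses only the first sentence of Theorem \ref{t:tree}.

\begin{lemma}\label{l:rigid}
If $W_{g_i}\equiv0$, then $M_i$ is isometric to $M_o$ for large $i$.
\end{lemma}

\begin{proof}
Write $M_o$ and $M_i$ as quotients of $\mathbb S^4$ or $\mathbb H^4$ by groups $G$ and $G_i$. The complement of small balls around $S$ has fundamental group $G$, and it embeds almost isometrically in $M_i$. Holonomy gives homomorphisms $G\to G_i$ that converge, after conjugation, to the inclusion of $G$ in the isometry group.

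Since $G$ is finite or a cocompact lattice of $\mathbb H^4$, they are eventually conjugate to that inclusion \cite{Wei}. So we may assume $G\subset G_i$. The index is $\Vol(M_o)/\Vol(M_i)$, which tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vol}]
By Lemma \ref{l:rigid}, it suffices to exclude a sequence with $W_{g_i}\not\equiv0$ and $\Vol(M_i)\ge\Vol(M_o)$.

Let $\sn$ be $\sin$ or $\sinh$ according to $\kappa$, and let $\rho=d(S,\cdot)$. For small $r$, the hypersurface $\Sigma_o=\{\rho=r\}$ cuts $M_o$ into an outer part $Y_o$ and an inner part $\Omega_o$. Its Jacobi operator is a multiple of $\Delta+3$ on each component $\mathbb S^3/\Gamma$. This is invertible, as no nonzero linear function is $\Gamma$-invariant.

So $M_i$ contains a hypersurface $\Sigma$, converging smoothly to $\Sigma_o$, with the same mean curvature $H=3\sn' r/\sn r$. It cuts $M_i$ into $Y\cong Y_o$ and $\Omega$. Let $A^\circ$ be its traceless second fundamental form, and put
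\[
E(r)=r\int_\Sigma|W|^2.
\]
Below, constants are independent of $r$ and $i$. Each estimate holds once $i$ is large in terms of the radii involved.

\smallskip\noindent\emph{Step 1: the boundary.} We claim that
\begin{equation}\label{e:bdry}
r^{-1}\int_\Sigma|A^\circ|^2+r^{-3}\big||\Sigma|-|\Sigma_o|\big|\le CE(r).
\end{equation}
Rescale so that $\Sigma_o$ has a metric $\gamma_0$ of curvature $1$. Codazzi's equation gives $|d^\nabla A^\circ|\le C|W|$. On traceless tensors $d^\nabla$ has injective symbol, and in positive curvature it has no kernel. Hence $\|A^\circ\|_{L^2}\le C\|W\|_{L^2}$.

For the induced metric $\gamma$, Gauss's equation gives
\[
\Ric_\gamma-2\gamma=O(|W|+|A^\circ|),\qquad \mathrm{Scal}_\gamma=6-|A^\circ|^2.
\]
By Ebin's slice theorem we may write $\gamma=\gamma_0+k$, with $k$ small and divergence-free. The round metric is infinitesimally rigid, so
\[
\|k\|_{H^2}\le C\|\Ric_\gamma-2\gamma\|_{L^2}\le C\|W\|_{L^2}.
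\]
Up to errors $O(\|k\|_{H^2}^2)$, we have $\int(\mathrm{Scal}_\gamma-6)=-2\int\tr k$ and $|\Sigma|-|\Sigma_o|=\frac12\int\tr k$. This proves \eqref{e:bdry}.

\smallskip\noindent\emph{Step 2: the outside.} The Gauss--Bonnet formula reads
\[
8\pi^2\chi(Y)=\int_Y\Big(6+\frac14|W|^2\Big)+\int_\Sigma\mathcal B.
\]
Here $\mathcal B$ is an $O(3)$-invariant polynomial. It is the sum of a cubic term in the second fundamental form and a term bilinear in that form and the curvature. There is no linear invariant of $A^\circ$ or of $W$, and $H$ is fixed. Thus $\mathcal B$ differs from its constant value $O(r^{-3})$ on $\Sigma_o$ by $O(r^{-1}|A^\circ|^2+|W||A^\circ|)$. Subtracting the formula for $Y_o$ and using \eqref{e:bdry}, we get
\begin{equation}\label{e:out}
\Vol(Y)-\Vol(Y_o)=-\frac1{24}\int_Y|W|^2+O(E(r)).
\end{equation}

\smallskip\noindent\emph{Step 3: the inside.} Let $j(t)^3$ be the Jacobian of the inward normal exponential map of $\Sigma$, extended by zero past the cut locus. Shortest geodesics do not pass through singular points, so $\Vol(\Omega)=\int_\Sigma\int j^3\,dt$.

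Let $A^\circ$ also denote the traceless second fundamental form of the parallel hypersurfaces. The Riccati equation gives $j''+\kappa j=-\frac13|A^\circ|^2j$. With $j_0(t)=\sn(r-t)/\sn r$, we therefore have, before the cut locus,
\begin{equation}\label{e:ric}
j_0(t)-j(t)=\frac13\int_0^t\sn(t-s)\,|A^\circ|^2j\,ds\ge0.
\end{equation}
Thus $j=0$ for $t\ge r$, and $D:=\int_\Sigma\int_0^r(j_0^3-j^3)\,dt$ is nonnegative. By \eqref{e:bdry},
\[
\Vol(\Omega)-\Vol(\Omega_o)=-D+O(E(r)).
\]
Add \eqref{e:out} and use $\Vol(M_i)\ge\Vol(M_o)$. This gives
\begin{equation}\label{e:key}
\int_Y|W|^2+D\le CE(r).
\end{equation}
If $S$ is empty, the right side is zero and we already have a contradiction.

Fix $\rho\le r/4$. In \eqref{e:ric}, keep only $r-t\in[\rho/8,\rho/4]$ and $r-s\in[\rho/2,2\rho]$. This gives $\rho^2\int|A^\circ|^2\le CD$, where the integral is over the second shell.

In dimension four, $W$ is determined by its contraction with the unit normal. The Riccati and Codazzi equations therefore express $W$ as a first-order operator applied to $A^\circ$, with scale-invariant bounds on the coefficients. This bounds $W$ in $H^{-1}$ on the shell. Since $\Delta W=\mathrm{Rm}*W$, interior estimates give
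\begin{equation}\label{e:growth}
|W|\le C\rho^{-4}\sqrt D\qquad\text{at distance $\rho$ from $S$.}
\end{equation}

\smallskip\noindent\emph{Step 4: a limit.} Fix a small $r_0$. By \eqref{e:key} and the analyticity of Einstein metrics, $E(r_0)>0$. The tensors $W/\sqrt{E(r_0)}$ are locally bounded on $M_o\setminus S$. This follows from \eqref{e:key} for $\rho\ge2r_0$ and from \eqref{e:growth} for $\rho\le r_0/4$. In between, apply the maximum principle to $\Delta|W|\ge-C|W|$.

A subsequence converges smoothly to a divergence-free Weyl-type tensor $\widehat W$ on $M_o\setminus S$. It is nonzero on $\{\rho=r_0\}$, and $|\widehat W|=O(\rho^{-4})$.

The Weitzenb\"ock formula and the refined Kato inequality $|\nabla|\widehat W^\pm||^2\le\frac35|\nabla\widehat W^\pm|^2$ \cite{CGH} show that $f=|\widehat W^\pm|^{1/3}$ satisfies $\Delta f\ge-Cf$ near $S$. Since $f=O(\rho^{-4/3})=o(\rho^{-2})$, comparison with the Green function shows that $f$ is bounded.

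Finally, pass to the limit in \eqref{e:key} at any small radius $r$:
\[
\int_{\rho>r}|\widehat W|^2\le Cr\int_{\rho=r}|\widehat W|^2=O(r^4).
\]
Letting $r\to0$ gives $\widehat W=0$, a contradiction.
\end{proof}

\section{Connected families of solutions}\label{s:select}

Banach spaces are real. Holomorphic maps take values in their complexifications and are real at real points.

\begin{definition}\label{d:dulac}
Let $N$ be a Banach-valued holomorphic function on $\{|\arg L|<1,\ |L|>L_0\}$. It is a \emph{Dulac function} if there are $\beta,C>0$ and polynomials $P_k$, with $P_0=N(\infty)$ constant, such that for all $k\ge1$
\[
|P_k(L)|\le(Ck|L|)^k,\qquad
\Big|N(L)-\sum_{l<k}P_l(L)e^{-l\beta L}\Big|\le\big(Ck|Le^{-\beta L}|\big)^k.
\]
\end{definition}

\begin{theorem}\label{t:select}
Let $N(L)=(N_p(L_p))_p$ be a finite tuple of Dulac functions, and let $\zeta$ range in $\R^n$. Let $\Phi_j$ be finitely many real-valued analytic functions near $(N(\infty),0)$. Suppose that each $\Phi_j(N(L),\zeta)$ has a constant sign in $\{-,0,+\}$ along a real sequence $(L^i,\zeta^i)\to(\infty,0)$.

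Then the same signs occur on a real-analytic family $(L(u),\zeta(u))$ that accumulates at $(\infty,0)$, where $u$ ranges in a connected open subset of some $\R^d$. The family can be chosen in any neighborhood of $(\infty,0)$.
\end{theorem}

We will build a real closed field of functions of $u$ that contains the lengths $L^i$ up to errors tending to zero. We then absorb these errors in $\zeta$ and solve for $\zeta$ in that field.

Fix a nonprincipal ultrafilter. Limits, bounds and signs of sequences in $i$ refer to it. We write $a\ll b$ if $a/b\to0$, and call $a,b$ \emph{comparable} if $a/b$ has a finite nonzero limit.

\subsection{Systems of germs}

A \emph{cell} is a connected open subset of $\C^d$ with connected real part. Consider a filter base of cells, each containing almost all terms of a sequence $u^i\in\R^d$. A \emph{germ} is a holomorphic map on one of these cells, up to restriction. Limits of germs are taken along the filter.

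\begin{definition}
A \emph{system} assigns to each Banach space $B$ a space $\cK(B)$ of $B$-valued germs containing the constants, with the following properties.
\begin{enumerate}
\item[(S1)] $K=\cK(\R)$ is a field, and $\cK(B)$ is a $K$-vector space. If $f\in\cK(B)$ tends to $b$, and $\Phi$ is analytic near $b$ with values in $B'$, then $\Phi(f)\in\cK(B')$.
\item[(S2)] $K^\times$ contains a divisible group of \emph{monomials}, each the exponential of a germ. Every monomial other than $1$ tends to $0$ or $\infty$. Every nonzero $f\in\cK(B)$ equals $m(b+o(1))$ for a monomial $m$ and some $b\ne0$.
\end{enumerate}
\end{definition}

The field $K$ is ordered by the sign at real points, and limits in $K$ can be read along $u^i$. Its convergent elements form a valuation ring with residue field $\R$ and divisible value group. This ring is henselian by (S1), because simple roots depend analytically on coefficients. Hence \emph{$K$ is real closed}.

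We start from $d=0$ and $\cK(B)=B$, and enlarge the system in two ways.

\begin{lemma}[Adjoining a sequence]\label{l:adjoin}
Let $\Lambda^i$ be a real sequence such that $\Lambda^i-\theta(u^i)$ is unbounded for every $\theta\in K$. Then the system extends to a system in one more variable, whose field has an element $\Lambda$ with the values $\Lambda^i$.
\end{lemma}

\begin{proof}
We distinguish two cases. In both, $U$ ranges over all sufficiently small old cells.

\emph{Case I: for some $\theta\in K$, the sequence $z=|\Lambda-\theta|$ is comparable to no monomial.} The new variable is $\log z$, and $\Lambda=\theta\pm z$. The new cells are
\[
\{u\in U,\ |\rho_-|<|z|<|\rho_+|\},
\]
where $\rho_\pm$ are positive multiples of monomials with $\rho_-\ll z\ll\rho_+$. We allow $\rho_+=\infty$. The new monomials are $mz^q$ with $q\in\mathbb Q$. Call those that tend to zero \emph{small parameters}.

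\emph{Case II: otherwise.} The new variable is $\Lambda$, and the monomials are unchanged. The small parameters are $y=(\Lambda-\theta)/\rho$, with $\theta,\rho\in K$ and $\Lambda-\theta\ll\rho$. The new cells are $\{u\in U,\ |y|<1\}$.

In both cases the new germs are those of the form $m\Phi(f,y)$. Here $m$ is a monomial, $f$ is a convergent old germ, $y$ is a tuple of small parameters, and $\Phi$ is analytic. These germs are stable under sums and products. To obtain (S1) and (S2), it suffices to write each nonzero one in this form with $\Phi\ne0$ at the limit point.

First take a single $y$. The function $\Phi(f,\cdot)$ is an old germ with values in the bounded holomorphic functions on a disc. If it is nonzero, it equals $mg$ with $g\to g_0\ne0$. Let $\nu$ be the order of $g_0$ at $0$. Applying (S2) to the first $\nu$ Taylor coefficients gives
\begin{equation}\label{e:taylor}
\Phi(f,y)=\sum_{k\le\nu}m_ky^k(b_k+o(1)).
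\end{equation}
Terms with $k<\nu$ may be absent, and $b_k\neq0$ in those present. Each bracket is analytic in $y$ and in convergent old germs.

In Case I, finitely many small parameters are always convergent old germs times powers of $y_+=(z/\rho_+)^{1/n}$ or $y_-=(\rho_-/z)^{1/n}$, for suitable $\rho_\pm$ and $n$. The product $y_+y_-$ is an old germ. After including it in $f$, we can split
\[
\Phi=\Phi_+(f,y_+)+y_-\Phi_-(f,y_-).
\]
Apply \eqref{e:taylor} to both parts. The resulting monomials contain distinct powers of $z$, so one of them dominates. Factor it out.

In Case II, finitely many small parameters are affine functions, with convergent coefficients, of the one with smallest $|\rho|$. So a single $y$ suffices. Choose a representation with $\nu$ minimal, and suppose $\nu>0$.

Take a linear functional $\chi$ with $\chi(b_\nu)\ne0$. By the implicit function theorem, $\partial_y^{\nu-1}\chi(g)$ has a zero in $K$ that tends to $0$. Translating $y$ by this zero, we arrange that $\chi$ kills the term of order $\nu-1$ in \eqref{e:taylor}.

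Since we are in Case II, $y=r(1+y')$, where $r\in K$ tends to zero and $y'$ is a small parameter. Substitute this in \eqref{e:taylor} and divide by the largest $m_kr^k$. The limit is a nonzero polynomial $\sum_{k\le\nu}c_kb_k(1+y')^k$. If it vanished to order $\nu$ at $y'=0$, we would have $c_\nu\ne0$ and $c_{\nu-1}b_{\nu-1}=-\nu c_\nu b_\nu$. Applying $\chi$ excludes this. The order has therefore dropped, which contradicts minimality. So $\nu=0$.
\end{proof}

\subsection{Exponential scales}

Let $1\ll\Lambda_1\ll\Lambda_2\ll\cdots$ be finitely many positive sequences. We treat them in order. At stage $l$ we do the following.
\begin{enumerate}
\item If $\Lambda_l-\theta$ is bounded for some $\theta\in K$, replace $\Lambda_l$ by $\theta$. Otherwise adjoin $\Lambda_l$ by Lemma \ref{l:adjoin}. For $l=1$ the new variable is $u_1=\log\Lambda_1$.
\item Use only cells on which $|\Lambda_l|>|\Lambda_{l-1}|$, with $\Lambda_0=3$. Cut each by the condition $|\arg\Lambda_l|<\frac12$, keeping the component that contains the real points.
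\item Adjoin $e^{-\Lambda_l}$ by Lemma \ref{l:exp} below.
\end{enumerate}

Suppose (1) and (2) have been done. Write $\Lambda=\Lambda_l$ and $\tau=e^{-\Lambda}$. In Case I we have $1\ll z=O(\Lambda)$. By induction, every monomial so far therefore satisfies $\log|m|=o(|\Lambda|)$. In particular $m\tau^\varepsilon\to0$ for every $\varepsilon>0$.

\begin{lemma}\label{l:zero}
A germ with $|f|\le\exp(-e^{\varepsilon|\Lambda|})$ for some $\varepsilon>0$ is zero.
\end{lemma}

\begin{proof}
Each real point of a cell starts a real-analytic curve $\gamma(s)$ in that cell, parametrized by $s=u_1\to\infty$. To obtain it, write each later variable in one of the forms
\[
z=\rho_-^{1-\omega}\rho_+^{\omega},\qquad z=\omega\rho_-\ \ (\text{if }\rho_+=\infty),\qquad \Lambda_k=\theta+\omega\rho,
\]
and keep the real number $\omega$ fixed.

Put $\ell(s)=\log\Lambda(\gamma(s))\ge s$. We claim that for large $s$, the curve extends holomorphically, inside the cell, to the disc of radius $c\,\ell(s)^{-l}$ about $s$. By induction this holds with radius $c\,\ell(s)^{1-l}$ before the cut (2), since the formulas above respect the cells at complex points. On that disc $\log|\Lambda|$ is positive and harmonic. Harnack's inequality bounds its gradient, and hence that of $\arg\Lambda$, by $C\ell(s)^l$ on the half disc. The claim follows.

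Fix a large $s_1$. Choose $s\to\infty$ such that $T=\ell(s)$ is the maximum of $\ell$ on $[s_1,s]$. Then $f\circ\gamma$ is holomorphic and bounded by $1$ within distance $cT^{-l}$ of $[s_1,s]$. On a disc of half that radius about $s$, Harnack's inequality gives $\re\Lambda\ge e^T/3$. Apply the three circles theorem along a chain of $O(T^{l+1})$ discs. It gives
\[
\log|f(\gamma(s_1))|\le-\exp\big(\varepsilon e^T/3-CT^{l+1}\big)\longrightarrow-\infty.
\]
So $f$ vanishes on the tail of $\gamma$, and hence on all of $\gamma$. Thus it vanishes at every real point of the cell.
\end{proof}

\begin{lemma}[Adjoining an exponential]\label{l:exp}
The system extends, on the same cells, to one with monomials $m\tau^a$, $a\in\R$.

Moreover, let $N$ be a Dulac function and $L=c+\sum_{k\le l}\alpha_k\Lambda_k$, with real coefficients and $\alpha_l>0$. Then the extension contains $N(L+\cdot)$, viewed as a germ with values in the bounded holomorphic functions on the unit disc.
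\end{lemma}

\begin{proof}
Consider a germ $f$ and old germs $f_\alpha$, all defined on one cell. The exponents $\alpha\ge0$ must be finite in number in each bounded interval. For real $n\ge1$ put
\[
\|f\|_{n,\sigma}=\sum_{\alpha<n}|f_\alpha|\sigma^\alpha+\Big(\frac\sigma{|\tau|}\Big)^n\Big|f-\sum_{\alpha<n}f_\alpha\tau^\alpha\Big|.
\]
Call $f$ \emph{expandable} if there are such $f_\alpha$, an old monomial $M\to\infty$ and a number $k\ge1$ such that, on a cell independent of $n$,
\begin{equation}\label{e:exp}
\|f\|_{n,\sigma}\le|M|n^k\qquad\text{whenever }|\tau|\le\sigma\le(|M|n^k)^{-1}.
\end{equation}
The new germs are $\tau^af$, with $a\in\R$ and $f$ expandable.

For $\sigma\ge|\tau|$, the quantity $\|\cdot\|_{n,\sigma}$ is subadditive and submultiplicative. So expandable germs are stable under sums and products. They include the old germs and $\tau^a$ for $a\ge0$. If $\varepsilon\le1$ is a positive lower bound for the positive exponents, then
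\begin{equation}\label{e:shrink}
\|f-f_0\|_{n,\lambda\sigma}\le\lambda^\varepsilon\|f\|_{n,\sigma}\qquad(0<\lambda\le1).
\end{equation}
In particular $f-f_0$ is negligible compared with every old monomial.

If all $f_\alpha$ vanish, take $\sigma=e|\tau|$ and $n=(e|M\tau|)^{-1/k}$. Then $|f|\le e^{-n}/|\tau|$, and Lemma \ref{l:zero} gives $f=0$. Otherwise let $f_a$ be the first nonzero coefficient. Since
\[
\|\tau^{-a}f\|_{n,\sigma}=\sigma^{-a}\|f\|_{n+a,\sigma}
\]
and the left side increases with $\sigma$, the germ $\tau^{-a}f$ is expandable. Its leading coefficient is $f_a$. This proves (S2).

It also shows that a convergent new germ $f$ is expandable, with $f_0$ tending to the same limit. By \eqref{e:shrink}, enlarging $M$ and $k$ makes $\|f-f_0\|_{n,\sigma}$ uniformly as small as we wish. The Taylor series
\[
\Phi(f)=\sum_j\frac1{j!}D^j\Phi(f_0)(f-f_0)^j
\]
then satisfies \eqref{e:exp}. Each coefficient of its expansion in $\tau$ is a finite sum of old germs. This proves (S1), inversion being a special case.

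Finally, $e^{-\beta L}=m\tau^{\alpha_l\beta}$, where $m$ is a constant times an old monomial. Use Definition \ref{d:dulac} with $k=\lceil n/(\alpha_l\beta)\rceil$. It bounds $\|N(L+\cdot)\|_{n,\sigma}$ by
\[
C+\sum_{j=1}^{k}\big(Cn|Lm|\sigma^{\alpha_l\beta}\big)^j.
\]
So $N(L+\cdot)$ is expandable.
\end{proof}

\subsection{Solving the equations}

Let $\mathcal O_n$ be the space of bounded holomorphic functions on a polydisc about $0\in\C^n$. We shrink the polydisc when necessary.

\begin{lemma}\label{l:elim}
Suppose $K\ne\R$. Let $F_j\in\cK(\mathcal O_n)$ be finitely many germs, and let $\zeta^i\to0$ in $\R^n$. Then there is $\zeta^*\in K^n$, tending to $0$, such that each $F_j(\zeta^*)$ has the sign of $F_j(u^i)(\zeta^i)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Discard the zero germs and divide the others by monomials, so that they have nonzero limits. After a linear change of variables, none of these limits vanishes identically on the $\zeta_n$-axis.

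Weierstrass preparation depends analytically on the function prepared, by the usual residue formulas. By (S1), we may therefore remove units and assume that the $F_j$ are monic polynomials in $\zeta_n$. Their other coefficients lie in $\cK(\mathcal O_{n-1})$ and have limits that vanish at $0$.

By Tarski's theorem, the existence of $\zeta_n$ giving the prescribed signs depends only on the signs of finitely many polynomials in these coefficients. The criterion is the same over $\R$ and over $K$. Induction provides $\zeta_1^*,\dots,\zeta_{n-1}^*$, and we then obtain $\zeta_n^*\in K$.

All roots of the resulting monic polynomials tend to zero. If $\zeta_n^*$ does not, replace it by an element of the same sign that tends to zero and lies beyond all the roots. This changes no sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:select}]
Consider the real span of the sequences $L_p^i$ and the sequence $i$, modulo bounded sequences. Gaussian elimination gives a basis $1\ll\Lambda_1\ll\Lambda_2\ll\cdots$ of positive sequences. Apply the construction above, which changes each $\Lambda_l$ by a bounded amount.

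We obtain affine combinations $L_p(u)$ of the $\Lambda_l$ such that $\delta^i=L^i-L(u^i)\to0$. By Lemma \ref{l:exp} and (S1), the functions
\[
F_j(u):(\delta,\zeta)\longmapsto\Phi_j\big(N(L(u)+\delta),\zeta\big)
\]
are germs of the final system. Apply Lemma \ref{l:elim} to the sequence $(\delta^i,\zeta^i)$. The required family is $(L(u)+\delta^*(u),\zeta^*(u))$, on the real part of a small cell.
\end{proof}

\section{Gromov--Hausdorff isolation}\label{s:iso}

\subsection{A single neck}

In harmonic coordinates the Einstein equation is
\begin{equation}\label{e:harm}
g^{ab}\partial_a\partial_bg+Q(g,\partial g)+2\lambda g=0,
\end{equation}
with $Q$ quadratic in $\partial g$. On an annulus in $\R^4/\Gamma$, let $s=\log|x|+\mathrm{const}$ range over $[-L,L]$. Put
\[
h=g-g_E,\qquad \mu=\lambda|x|^2,\qquad y=(h,\partial_sh,\mu),
\]
using Cartesian components. View $y(s)$ in the $\Gamma$-equivariant part $X^j$ of $H^{4+j}(\mathbb S^3)\times H^{3+j}(\mathbb S^3)\times\R$. Solving \eqref{e:harm} for $\partial_s^2h$ gives an autonomous equation
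\begin{equation}\label{e:ode}
y'=Ay+P(y).
\end{equation}

Its linear part is $h''+2h'+\Delta_{\mathbb S^3}h+2\mu g_E=0$, $\mu'=2\mu$. Thus $A$ is diagonalizable with \emph{integer} eigenvalues: $k$ and $-k-2$ on spherical harmonics of degree $k$, and $2$ for $\mu$. Use equivalent norms for which the eigenspaces are orthogonal and $|y|_j=|(1+|A|)^jy|_0$. Let $\Pi_+,\Pi_-,\Pi_0$ be the spectral projections given by the sign of the eigenvalue.

Since $H^3(\mathbb S^3)$ is an algebra, $P(y)=B(y)y$, where $B$ is analytic from a ball in $X^{1/2}$ to $\mathcal L(X^1,X^0)$ and $B(0)=0$. The Taylor terms of $P$ have coefficients polynomial in $x/|x|$. They therefore preserve finite sums of spherical harmonics.

Fix $0<\beta<b$ such that $1/\beta\ge2$ is an integer. Put $t=e^{-\beta L}$ and $w(s)=e^{\beta(|\re s|-\re L)}$, and define
\[
\|y\|=\sup w^{-1}|y|_{1/2}+\Big(\int w^{-2}|y|_1^2\,d\re s\Big)^{1/2}.
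\]
The \emph{data} of $y$ are $a=a_++a_-+a_0\in X^{1/2}$, where $a_\pm=\Pi_\pm y(\pm L)$ and $ta_0=\Pi_0y(0)$.

\begin{proposition}\label{p:neck}
There is $\delta>0$ such that, for large $L$ and $|a|<\delta$, equation \eqref{e:ode} has a unique solution of small norm with data $a$. Let $N(L)(a)\in C([0,1];X^{1/2})^2$ be its restriction to the collars $L-1\le|s|\le L$. Then $N$ is a Dulac function with values in the bounded holomorphic maps on $\{|a|<\delta\}$.
\end{proposition}

\begin{proof}
The problem is equivalent to
\begin{equation}\label{e:int}
y(s)=ta_0+\int_0^s\Pi_0P(y)\,d\sigma+\sum_\pm\Big(e^{A(s\mp L)}a_\pm+\int_{\pm L}^se^{A(s-\sigma)}\Pi_\pm P(y)\,d\sigma\Big).
\end{equation}

\emph{Complex lengths.} We solve \eqref{e:int} for all $L$ in
\[
\mathcal D=\{|t|\le\tfrac14,\ |t\operatorname{Im}L|\le1\}.
\]
Join $-L$ to $L$ by the graph of an odd function of $\re s$ that is horizontal on the collars and has slope at most $1/w$. This is possible because $\int_0^{\re L-1}w^{-1}\ge1/|t|$.

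After conjugation by $w$, the kernel on the eigenspace of eigenvalue $k$ is at most $e^{-c(1+|k|)|\re(s-\sigma)|}$. By Young's inequality, the integral terms have norm at most
\[
C\Big(\int w^{-4}|P(y)|_0^2\,d\re s\Big)^{1/2}\le C\|y\|^2.
\]
One factor $w^{-1}$ pays for the slope, and it is absorbed because $P$ is quadratic. Differences are estimated in the same way, and the terms in $a$ have norm at most $C|a|$.

So \eqref{e:int} is a contraction, uniformly for $L\in\mathcal D$. Its solution is a sum of terms $y_n$, homogeneous of degree $n$ in $a$, with $\|y_n\|\le(C|a|)^n$.

\emph{The form of each term.} Suppose first that $a$ is a finite sum of eigenvectors. By induction in \eqref{e:int}, $y_n$ is a polynomial in $e^{\pm s}$, $t^{\pm1}$, $s$ and $L$, independent of the path. Its degree in $(s,L)$ is less than $n$, since $P$ is at least quadratic and integration raises the degree by at most one.

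Its restriction to the collars is thus $q_n(t,tL)$. Here $q_n(t,v)$ is a Laurent polynomial in $t$ and a polynomial of degree less than $n$ in $v$. As $t\to0$ in $\mathcal D$, the product $tL$ can tend to any point of $[-i,i]$. Since $q_n$ stays bounded, it has no negative powers of $t$.

Let $c=\beta/2\pi$, and fix $t$ with $|t|=c/n$. The points of $\mathcal D$ above $t$ give at least $n$ collinear values of $v$, with spacing $1/n$, in a fixed disc. Lagrange interpolation at these values costs a factor $C^n$, so $|q_n(t,v)|\le(C'|a|)^n$ for $|v|\le1$. The maximum principle extends this to $|t|\le c/n$. For $\delta$ small, we conclude that $|q_n|\le2^{-n}$ both on $\mathcal D$ and on the bidisc $|t|,|v|\le c/n$.

\emph{Summation.} Let $L\in\mathcal D$ and $\vartheta=n|tL|/c$. The part of $q_n$ of total degree $k$ in $(t,v)$ has the form $p_{nk}(L)t^k$, with $\deg p_{nk}\le k$. Cauchy's estimate bounds it by $2^{-n}\vartheta^k$.

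For $k\ge1$, removing the parts of degree less than $k$ leaves at most $2^{-n}(4\vartheta)^k$. If $\vartheta\le\frac12$, this follows by summing the tail. Otherwise it follows by bounding $q_n$ and the removed parts separately.

All these bounds extend to general $a$ by density. Since $\sum_n2^{-n}n^k\le(Ck)^k$, the polynomials $P_k=\sum_np_{nk}$ satisfy Definition \ref{d:dulac}.
\end{proof}

For real $L$ and $a$, the solution is a $C^2$ solution of the elliptic system \eqref{e:harm}. It is therefore analytic inside the neck. After rescaling $s$, the implicit function theorem shows that it depends smoothly on $(L,a)$.

\subsection{Matching the pieces}

\begin{proof}[Proof of Theorem \ref{t:family}]
Take a sequence with $W_{g_i}\not\equiv0$, and apply Theorem \ref{t:tree} and Lemma \ref{l:gauge}. Fix a large $R$. Shorten each neck $p$ to the region between $|x|=1/R$ and $|x'|=R$, and call its logarithmic length $2L_p^i$.

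The coordinates are harmonic there. By (b) and $\beta<b$, we have $\|y\|\le CR^{-b}$ and $a_0\to0$. So $g_i$ is given on each neck by Proposition \ref{p:neck}, with $|a|<\delta/2$.

Let $Y_j\subset Z_j$ be the compact piece that overlaps the adjacent necks exactly in their collars. Take as unknown $v$ the following objects:
\begin{itemize}
\item a metric $g\in H^5(Y_j)$ and a constant $\lambda_j$ for each $j$, with $\lambda_0=3\kappa$;
\item a vector field $\xi\in\Xi$;
\item a vector $a_0\in\ker A$ for each neck.
\end{itemize}
They determine $y$ on the collars, and hence the data $a$ of each neck. Impose the equations
\begin{equation}\label{e:match}
\Ric(g)=\lambda_jg,\quad V(g)=\xi\quad\text{on }Y_j,\qquad y=N_p(L_p)(a)\quad\text{on the collars.}
\end{equation}
Measure the first equation in $H^3$ and the second in $H^4$. Measure the third both in $L^2$ and through its value in $X^{1/2}$ on $\partial Y_j$. Then \eqref{e:match} reads $\mathcal E(v,N(L))=0$, where $\mathcal E$ is analytic with values in a Hilbert space. The $g_i$ give solutions $v^i$, which converge to some $v^\infty$.

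Let $T$ be the derivative of $\mathcal E$ in $v$ at $(v^\infty,N(\infty))$. We claim that
\begin{equation}\label{e:fred}
\|\dot v\|\le C\big(\|T\dot v\|+\|\dot g\|_{H^4}+|\dot\lambda|+|\dot\xi|+|\dot a_0|\big).
\end{equation}
The first two equations control the linearization of $\Ric-\frac12\mathcal L_Vg$, whose principal part is $-\frac12\Delta$. The slices $|s|=L$ are interior to the $Y_j$, so interior estimates bound $\dot a_\pm$ by the right side of \eqref{e:fred}. The third equation then bounds the boundary values of $\dot g$. The estimate for the Dirichlet problem gives \eqref{e:fred}.

Thus $T$ has finite-dimensional kernel and closed range. By the implicit function theorem, the nearby zeros of the projection of $\mathcal E$ to that range form an analytic graph $v=v(N,\zeta)$, with $\zeta\in\ker T$. On this graph put
\[
\Phi_1=\|\mathcal E(v,N)\|^2,\qquad \Phi_2=\int_{Y_0}|W|^2.
\]
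Along our sequence $\Phi_1=0$, and $\Phi_2>0$ by the analyticity of Einstein metrics. Theorem \ref{t:select} gives a connected analytic family with these signs that accumulates at $(\infty,0)$.

For each member, the metrics on the $Y_j$ and the neck solutions agree on the collars. They define a metric on a fixed compact orbifold, depending differentiably on the parameter. The matching of $\mu$ shows that the $\lambda_j$ are the correct rescalings of $3\kappa$. On each neck, $\Ric-3\kappa g$ is analytic and vanishes on a collar. So the metric is Einstein everywhere, and $W\not\equiv0$ because $\Phi_2>0$.

As $(L,\zeta)\to(\infty,0)$, these metrics tend to $g_o$ on $Y_0$. On the adjacent necks, any limit solves \eqref{e:harm} and equals $g_o$ on a collar, so it is $g_o$. The necks are uniformly equivalent to flat annuli, and the other pieces shrink to points. The metrics therefore converge to $M_o$ in the Gromov--Hausdorff sense.
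\end{proof}

\subsection{Isolation of spherical and hyperbolic orbifolds}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that Einstein orbifolds with $\Ric=\pm3g$, not isometric to $M_o$, converge to $M_o$. Eventually they satisfy $\Ric=3\kappa g$, and $W\not\equiv0$ by Lemma \ref{l:rigid}. Take the family given by Theorem \ref{t:family}. Along any differentiable path in it the scalar curvature is constant, so
\[
0=\int\frac{d}{dt}\mathrm{Scal}\;dv_g=-\int\langle\Ric,\dot g\rangle\,dv_g=-6\kappa\,\frac{d}{dt}\Vol.
\]
The volume is therefore constant on the family. Since the family accumulates at $M_o$, this constant is $\Vol(M_o)$. Its members close to $M_o$ contradict Theorem \ref{t:vol}.
\end{proof}

\begin{thebibliography}{BKN}

\bibitem[And]{And} M. Anderson, \emph{Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. 2 (1989).

\bibitem[Ban]{Ban} S. Bando, \emph{Bubbling out of Einstein manifolds}, Tohoku Math. J. 42 (1990).

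\bibitem[BKN]{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989).

\bibitem[BH]{BH} O. Biquard and H.-J. Hein, \emph{The renormalized volume of a $4$-dimensional Ricci-flat ALE space}, arXiv:1901.03647.

\bibitem[CGH]{CGH} D. Calderbank, P. Gauduchon and M. Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. 173 (2000).

\bibitem[CN]{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension $4$ conjecture}, Ann. of Math. 182 (2015).

\bibitem[Col]{Col} T. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).

\bibitem[DD]{DD} J. Denef and L. van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. 128 (1988).

\bibitem[HK]{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 11 (1978).

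\bibitem[HO]{HO} Y. Huang and T. Ozuch, \emph{Regularity of Einstein $5$-manifolds via $4$-dimensional gap theorems}, arXiv:2512.21317.

\bibitem[Ily]{Ily} Yu. Ilyashenko, \emph{Finiteness theorems for limit cycles}, Amer. Math. Soc., 1991.

\bibitem[Koi]{Koi} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. 73 (1983).

\bibitem[LR]{LR} J.-M. Lion and J.-P. Rolin, \emph{Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier 47 (1997).

\bibitem[OAI]{OAI} OpenAI, \emph{Path selection and an elliptic inequality on degenerating Ricci-flat trees}, preprint, September 2026, github.com/openai/math.

\bibitem[Oz1]{Oz1} T. Ozuch, \emph{Noncollapsed degeneration of Einstein $4$-manifolds, I}, Geom. Topol. 26 (2022).

\bibitem[Oz2]{Oz2} T. Ozuch, \emph{Noncollapsed degeneration of Einstein $4$-manifolds, II}, Geom. Topol. 26 (2022).

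\bibitem[Oz3]{Oz3} T. Ozuch, \emph{Integrability of Einstein deformations and desingularizations}, arXiv:2105.13193.

\bibitem[Wei]{Wei} A. Weil, \emph{On discrete subgroups of Lie groups II}, Ann. of Math. 75 (1962).

\end{thebibliography}

\end{document}
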